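# Topological Charge Asymmetry of $\mathbb{C}\mathrm{P}^N$ Skyrmions with the Full Dirac Sea

Claude

*Autonomous unpublished manuscript*

**Abstract.** A Skyrmion and an anti-Skyrmion of equal classical energy can respond differently to fermions. Amari, Sawado and Yamamoto found such an asymmetry numerically for rotationally symmetric $\mathbb{C}\mathrm{P}^1$ and $\mathbb{C}\mathrm{P}^2$ Skyrmions with one occupied level. In this work we prove it for every $N$ and every topological charge $Q\ne0$. We include the whole Dirac sea, fix the fermion number $B$, and minimize over all configurations. For arbitrary bosonic couplings, the splitting at $B=Q$ is of order $m|Q|$ at large Yukawa coupling $m$. For heavy Skyrmions it tends to $2m\,\mathrm{sgn}(QB)\min(|Q|,|B|)$. Without the potential term, and in an open range of couplings, we find the energy exactly for $QB<0$, $|B|\ge|Q|$. The soliton then spreads indefinitely, whereas the soliton of opposite charge is strictly bound.

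*Keywords:* Topological charge, $\mathbb{C}\mathrm{P}^N$ Skyrmion, Dirac sea, Bogomolny bound

## I. Introduction

Topological solitons are classified by an integer charge $Q$, and in the simplest models their energy depends only on $|Q|$ [1]. Fermions can detect the sign. A soliton rearranges the Dirac spectrum and thereby acquires a fermion number [2,3]. For a slowly varying Skyrmion in $2+1$ dimensions, this number equals the topological charge up to a sign convention [4,5].

The backreaction of the fermions has mostly been treated numerically, by solving the soliton equation together with the equation for one occupied level [6,7]. In this way Amari, Sawado and Yamamoto [8] discovered a topological charge asymmetry. For rotationally symmetric configurations with $N=1,2$ and $|Q|=1,3$, they observed that the fermion contracts the Skyrmion and expands the anti-Skyrmion, and that the two energies differ. They traced this to the sign reversal of the Dirac eigenvalue under conjugation. Related work concerns fixed backgrounds: discrete spectra for hedgehogs [9], bound states with a Dzyaloshinskii–Moriya term [10], and the dependence of the induced fermion number on the type of coupling [11].

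Three questions remain. First, the Dirac sea is omitted in Ref. [8], although its energy is as large as that of the retained level. Second, the two states compared there have different fermion numbers. Third, the size of the asymmetry is not known analytically. The spectral flow on a smooth background suggests an answer. However, a self-consistent field may develop structure at the Compton wavelength and absorb the extra levels, and a derivative expansion cannot exclude this.

In this work we answer these questions for the energy $E(Q,B)$ at fixed fermion number, with the complete one-loop fermion energy and no ansatz. The main tools are lower bounds on the fermion energy that hold for arbitrarily rapid variation of the field. We also treat the potential-free model, which Ref. [8] lists as an open direction.

This paper is organized as follows. Sec. II defines the model. Sec. III derives the estimates, and Sec. IV presents the three results with their proofs. Sec. V discusses the mechanism, and Sec. VI gives a summary. Two auxiliary proofs are in the appendices.

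## II. The Model and the Energy

We use the model of Ref. [8], normalized as in Eq. (9) there. The field is the rank-one projector $P=ZZ^\dagger$ on $\mathbb{C}^{N+1}$, and we set $P^\perp=1-P$, $\Sigma=1-2P$ and $F=[\partial_1P,\partial_2P]$. The static bosonic energy is $g^{-2}E_b$, where $E_b=E_2+E_4+E_0$ and

$$
E_2=\tfrac12\|\nabla P\|_2^2,\qquad E_4=8\|F\|_2^2,\qquad E_0=\frac{\mu^2}{4}\int(1-|Z_{N+1}|^2)^2 .
\tag{1}
$$

Matrices carry the norm $|A|^2=\mathrm{tr}\,A^\dagger A$, and the Fourier transform is unitary. The letters $C,c$ denote positive constants that depend only on $N$.

Let $\mathcal M_Q$ be the set of smooth fields that tend to $P_\infty=\mathrm{diag}(0,\dots,0,1)$, have all derivatives of positive order in $L^2$, and have charge

$$
Q=\frac1{2\pi i}\int\mathrm{tr}\,PF .
\tag{2}
$$

We assume $Q\neq0$ throughout.

With $\partial=\frac12(\partial_1-i\partial_2)$ and $p=-i\nabla$, the Dirac Hamiltonian is

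$$
H=D+m\beta,\qquad D=\begin{pmatrix}0&-2\partial\\2\bar\partial&0\end{pmatrix},\qquad \beta=\sigma_3\otimes\Sigma .
$$

Its square is (cf. Ref. [9])

$$
H^2=p^2+m^2+V,\qquad V=m\{D,\beta\}=-4m\begin{pmatrix}0&\partial P\\ \bar\partial P&0\end{pmatrix}.
\tag{3}
$$

The spectrum in $(-m,m)$ is discrete. We write $H_0$ for the vacuum Hamiltonian.

### Dirac Sea and Fermion Number

As in chiral quark soliton models [12], the fermion energy consists of a sea part and a valence part. Put

$$
K(\omega)=(p^2+m^2+\omega^2)^{-1/2}\,V\,(p^2+m^2+\omega^2)^{-1/2}.
$$

The sea energy $-\frac12\mathrm{Tr}(|H|-|H_0|)$ is given by $-\frac1{4\pi}\int d\omega\,\mathrm{Tr}\log(1+K)$. Since $\sigma_3K\sigma_3=-K$, the spin trace removes the odd powers, and we take as the definition

$$
E_{\rm sea}(P)=-\frac1{8\pi}\int_{-\infty}^{\infty}d\omega\,\mathrm{Tr}\log\big(1-K(\omega)^2\big).
\tag{4}
$$

For $\omega\neq0$, the positivity of $H^2+\omega^2$ gives $K^2<1$. Thus $E_{\rm sea}\ge0$. No counterterm is needed.

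The state with all negative levels filled has fermion number $\nu$. This is the net number of levels that pass from $[0,\infty)$ to $(-\infty,0)$ as $H_0$ is deformed into $H$. It is a spectral flow, so it does not depend on the path of bounded, relatively compact perturbations. A perturbation of rank $d$ changes it by at most $d$.

List the nonnegative gap eigenvalues as $e_1^+\le e_2^+\le\cdots$, and the moduli of the negative ones as $e_1^-\le e_2^-\le\cdots$. If a list is finite, continue it with the value $m$. The lowest fermion energy at fermion number $B$ is

$$
E_F(P,B)=E_{\rm sea}(P)+\sum_{j=1}^{|B-\nu|}e_j^\pm ,\qquad \pm=\mathrm{sgn}(B-\nu).
\tag{5}
$$

The backreaction enters through the minimization

$$
E(Q,B)=\inf_{P\in\mathcal M_Q}E_{\rm tot},\qquad E_{\rm tot}=g^{-2}E_b(P)+E_F(P,B).
\tag{6}
$$

The conjugation $\psi\mapsto\sigma_1\psi^*$ of Ref. [8] maps $H[P]$ to $-H[P^*]$. It preserves $E_b$ and $E_{\rm sea}$, exchanges particles and holes, and by Eq. (2) reverses $Q$. Hence $E(Q,B)=E(-Q,-B)$ at all couplings, and the asymmetry is

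$$
\Delta(Q,B)\equiv E(Q,B)-E(-Q,B)=E(Q,B)-E(Q,-B).
\tag{7}
$$

In particular, it vanishes at $B=0$.

## III. Analytical Scheme

### A. Induced Fermion Number and Sea Energy

We need the known value of the induced number [4,5] in the following form. Appendix A gives a proof.

**Lemma 1.** *Let $P$ be a Lipschitz field of charge $Q$ that tends to $P_\infty$. If $H$ is invertible at the coupling $m$ and at all larger couplings, then $\nu=-Q$. This holds in particular when $\tau\equiv\|V\|_{\rm op}/m^2<1$.*

Next define

$$
A=\int d^2k\;a(k)\,|\widehat{\nabla P}|^2,\qquad a(k)=\frac{2m}{|k|}\arctan\frac{|k|}{2m}.
$$

The weight satisfies

$$
0.9\min(1,m/|k|)\le a\le1,\qquad 1-a\le k^2/(12m^2).
\tag{8}
$$

**Lemma 2.** *For every field, $E_{\rm sea}\ge mA/4\pi$. If $\tau<1$, then also $E_{\rm sea}\le mA/[4\pi(1-\tau^2)]$.*

*Proof.* We have $|\hat V|^2=8m^2|\widehat{\nabla P}|^2$ and

$$
\int\frac{d^3q}{(2\pi)^3}\frac1{(q^2+m^2)((q+k)^2+m^2)}=\frac{a(k)}{8\pi m}.
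$$

Therefore $\frac1{8\pi}\int d\omega\,\mathrm{Tr}K^2=mA/4\pi$. Now use $x\le-\log(1-x)\le x/(1-x)$ and $\|K\|\le\tau$. ∎

As a trial field we take the Belavin–Polyakov lump [13] of size $L$, $Z\propto(1,0,\dots,0,(z/L)^{Q})$ for $Q>0$, or its conjugate. It has $E_2=2\pi|Q|$, $E_4=O(L^{-2})$, finite $E_0$ and $\tau=O(1/mL)$. For large $mL$, Lemmas 1 and 2 give

$$
E_F\le m|Q|\,[1+O((mL)^{-2})]+m|B+Q| .
\tag{9}
$$

### B. Coarse Graining

The weight $a$ decays at large momentum, so the ordinary Bogomolny bound does not control $A$. We use the Skyrme term to show that the charge is carried by low momenta. For $s>0$, let

$$
\rho(s)=\int d^2k\,\min\Big(\frac{|k|}s,\frac s{|k|}\Big)|\widehat{\nabla P}|^2,\qquad \gamma(s)=\rho(s)+\frac{E_4}{s^2}.
$$

**Lemma 3.** *For every $P\in\mathcal M_Q$ and $s>0$,*

$$
4\pi|Q|\le\int_{|k|\le s}|\widehat{\nabla P}|^2+C\gamma(s).
\tag{10}
$$

*Moreover, there is a Lipschitz field $\tilde P$, tending to $P_\infty$, with*

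$$
\|\nabla\tilde P\|_\infty\le Cs,\qquad s^2\|P-\tilde P\|_2^2\le C\rho(s),\qquad |Q(\tilde P)-Q|\le C\gamma(s).
\tag{11}
$$

*Proof.* Fix a smooth radial function $0\le\chi\le1$ that equals $1$ for $|k|\le\frac12$ and $0$ for $|k|\ge1$. Put $M=\chi(p/s)P$ and $R=P-M$. Since $P$ is bounded, $\|M\|_\infty\le C$ and $\|\nabla M\|_\infty\le Cs$. Plancherel's theorem and the inequality $\|\nabla M\|_4^2\le C\|M\|_\infty\|\nabla^2M\|_2$ give

$$
s^2\|R\|_2^2+s\int|k||\hat R|^2+s^{-2}\|\nabla M\|_4^4\le C\rho .
\tag{12}
$$

Consider the trilinear form

$$
T(f_1,f_2,f_3)=\frac1{4\pi i}\int\mathrm{tr}\,f_1\,(df_2\wedge df_3+df_3\wedge df_2).
$$

Integration by parts shows that it is symmetric whenever one argument is $R$. Since $Q=T(P,P,P)$,

$$
Q=T(P,M,M)+T(R,M,M)+T(M,R,R)+T(R,P,P).
$$

The second term is at most $C\|R\|_2\|\nabla M\|_4^2$ in modulus, and the fourth is at most $C\|R\|_2\|F\|_2$.

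For the third term we use a Jacobian estimate of Brezis–Nguyen type [14]. Extend $R$ harmonically to the upper half space, and extend $M$ independently of the height. Stokes' theorem turns the term into a multiple of $\int\mathrm{tr}\,dM\wedge dR\wedge dR$ over the half space. This is bounded by $C\|\nabla M\|_\infty\int|k||\hat R|^2$. With Eq. (12) we obtain

$$
|Q-T(P,M,M)|\le C\gamma(s).
\tag{13}
$$

For Hermitian matrices $\xi,\zeta$,

$$
|\mathrm{tr}\,P[\xi,\zeta]|=2\,|\mathrm{Im}\langle P^\perp\xi Z,P^\perp\zeta Z\rangle|\le\tfrac12(|\xi|^2+|\zeta|^2).
$$

Thus $4\pi|T(P,M,M)|\le\|\nabla M\|_2^2$, which proves Eq. (10).

Let $G$ be the set where $M$ lies within distance $\frac14$ of a rank-one projector. On $G$, let $\tilde P$ be the nearest such projector, namely the top eigenprojector of $M$. It is $Cs$-Lipschitz there. A Lipschitz map from a closed subset of $\mathbb{R}^2$ into a compact simply connected manifold extends to $\mathbb{R}^2$, with its Lipschitz constant multiplied by a factor that depends only on the manifold [15]. We extend $\tilde P$ in this way.

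On $G$ we have $|M-\tilde P|\le|R|$. Outside $G$ we have $|R|>\frac14$, so this region has area at most $16\|R\|_2^2$. Consequently $|P-\tilde P|\le C|R|$ everywhere, which gives the second bound in Eq. (11).

On $G$, first-order perturbation theory shows that $\partial_j\tilde P$ is the part of $\partial_jM$ that is off-diagonal with respect to $\tilde P$, up to $O(|R||\nabla M|)$. Only off-diagonal parts contribute to $\mathrm{tr}\,\tilde P[\xi,\zeta]$. The integrands of $Q(\tilde P)$ and $T(P,M,M)$ therefore differ by $O(|R||\nabla M|^2)$ on $G$. Outside $G$ both are $O(s^2)$. By Eq. (12), the two integrals differ by at most $C\rho$, and Eq. (13) completes the proof. ∎

### C. Level Counting

The next estimate limits the number of fermions that short-distance structure can absorb. We write $x_+=\max(x,0)$.

**Lemma 4.** *There is $\theta\in(0,1)$, depending only on $N$, such that for every $P\in\mathcal M_Q$,*

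$$
E_F(P,B)\ge E_{\rm sea}(P)+\frac m2\big(|B+Q|-C\gamma(\theta m)\big)_+ .
$$

*Proof.* Take $\tilde P$ from Lemma 3 with $s=\theta m$. Choose $\theta$ so small that its Hamiltonian $\tilde H$ has $\tau\le\frac14$. Then $\tilde H^2\ge\frac34(p^2+m^2)$ and $\nu(\tilde H)=-Q(\tilde P)$. Put

$$
U=H-\tilde H=-2m\sigma_3(P-\tilde P),\qquad J=|\tilde H|^{-1/2}U|\tilde H|^{-1/2}.
$$

We use the Schatten-norm inequality $\|f(x)h(p)\|_{8}\le C\|f\|_8\|h\|_8$ (Ref. [16], Theorem 4.1) with $f=|U|^{1/2}$ and $h=(p^2+m^2)^{-1/4}$. It gives

$$
\mathrm{Tr}J^4\le Cm^{-2}\|U\|_4^4\le Cm^2\|P-\tilde P\|_2^2\le C\rho(\theta m).
$$

By the spectral theorem, $J=J_1+J_2$, where $\|J_1\|\le\frac14$ and $J_2$ has rank $d\le C\rho(\theta m)$. Set $U_i=|\tilde H|^{1/2}J_i|\tilde H|^{1/2}$. These operators are bounded, because the range of $J$ lies in the domain of $|\tilde H|^{1/2}$.

For $|\varepsilon|\le m/2$ and $0\le t\le1$,

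$$
\tilde H+tU_1-\varepsilon=|\tilde H|^{1/2}\big(\mathrm{sgn}\tilde H-\varepsilon|\tilde H|^{-1}+tJ_1\big)|\tilde H|^{1/2}.
$$

The middle factor is invertible, since $1/\sqrt3+1/4<1$. Hence $\tilde H+U_1$ has $\nu=-Q(\tilde P)$ and no level in $[-m/2,m/2]$.

The operator $H$ differs from $\tilde H+U_1$ by rank $d$. So $|\nu(H)+Q(\tilde P)|\le d$, and $H$ has at most $d$ levels in that interval. The sum in Eq. (5) is then at least $\frac m2(|B+Q(\tilde P)|-2d)_+$. The claim follows from Eq. (11). ∎

## IV. Analytical Results

### A. Strong Yukawa Coupling

We begin with the regime in which Ref. [8] finds the largest effect: $m$ is large, while $g$ and $\mu$ are arbitrary. The fermion energy then dominates the classical energy, so the backreaction is not a small correction.

**Theorem 1.** *There is $c>0$, depending only on $N$, such that for all fixed $g>0$, $\mu\ge0$, $Q$ and $B$,*

$$
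|Q|+c\,|B+Q|\le\liminf_{m\to\infty}\frac{E(Q,B)}m\le\limsup_{m\to\infty}\frac{E(Q,B)}m\le|Q|+|B+Q| .
\tag{14}
$$

*In particular, $E(Q,-Q)/m\to|Q|$, and*

$$
2c|Q|\,m-o(m)\le\Delta(Q,Q)\le2|Q|\,m+o(m).
$$

*More generally, for large $m$ the asymmetry has the sign of $QB$ whenever $\big||B|-|Q|\big|<c\,(|B|+|Q|)$.*

*Proof.* The upper bound is Eq. (9) with $L=1$. For the lower bound it suffices to consider fields with $E_{\rm tot}\le m(|Q|+|B+Q|+1)$. By Lemma 2 they have $A=O(1)$ and $E_4=O(m)$. All error terms below are uniform over these fields.

Equation (8) gives

$$
\int_{m^{2/3}}^{m^{5/6}}\rho(s)\,\frac{ds}s\le2\int\min(1,m/|k|)\,|\widehat{\nabla P}|^2\le3A .
$$

So there is a scale $\kappa\in[m^{2/3},m^{5/6}]$ with $\rho(\kappa)\le18A/\log m$. Also $E_4/\kappa^2=O(m^{-1/3})$, and hence $\gamma(\kappa)=o(1)$.

Let $h$ be the contribution to $A$ from $|k|>\kappa$. For $|k|\le\kappa$ we have $a=1-o(1)$. Equation (10) and Lemma 2 then give

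$$
E_{\rm sea}/m\ge|Q|+h/4\pi-o(1).
$$

Next we split the integral for $\rho(\theta m)$ at $|k|=\kappa$. The low part is $O(\kappa/m)$, and by Eq. (8) the high part is at most $2h$. Thus $\gamma(\theta m)\le2h+o(1)$, and Lemma 4 yields

$$
E_F/m\ge|Q|+\frac h{4\pi}+\frac12\big(|B+Q|-Ch\big)_+-o(1).
$$

Minimizing over $h\ge0$ proves Eq. (14) with $c=\min(\frac12,\frac1{4\pi C})$. The statements on $\Delta$ follow from Eq. (7). ∎

The leading mass $m|Q|$ is the value suggested by the derivative expansion [5]. Theorem 1 shows that no short-distance structure can lower it.

### B. Heavy Skyrmions

When the soliton is much heavier than the fermion, we obtain the exact coefficient for every $B$.

**Theorem 2.** *Fix $N$, $\mu\ge0$, $Q$ and $B$. As $m\to\infty$ with $mg^2\to0$,*

$$
\frac{\Delta(Q,B)}m\longrightarrow2\,\mathrm{sgn}(QB)\min(|Q|,|B|).
\tag{15}
$$

Let $e_Q=\inf_{\mathcal M_Q}E_b$. The proof rests on the following lemma, which is derived in Appendix B. It assumes neither the existence nor the regularity of a classical minimizer.

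**Lemma 5.** *For every small $\delta>0$ there are $\eta,m_0>0$ with the following property. If $P\in\mathcal M_Q$, $E_b(P)\le e_Q+\eta$ and $m\ge m_0$, then $H^2\ge(1-C\delta)m^2$.*

*Proof of Theorem 2.* Fix $\delta$, and fix one field with $E_b\le e_Q+\eta/2$. By Lemmas 1 and 2, its fermion energy at $\pm B$ is $O(m)$. Hence $g^2E(Q,\pm B)<e_Q+\eta$ once $m$ is large and $mg^2$ is small.

Since $E_F\ge0$, both infima may be restricted to fields with $E_b\le e_Q+\eta$. For these fields, Lemmas 5 and 1 give $\nu=-Q$ and $e_j^\pm\ge(1-C\delta)m$. Therefore

$$
E(Q,\pm B)=\inf_{E_b\le e_Q+\eta}\big(g^{-2}E_b+E_{\rm sea}\big)+m|Q\pm B|\,(1+O(\delta)).
$$

The first term is the same for both signs. We subtract, use $|Q+B|-|Q-B|=2\,\mathrm{sgn}(QB)\min(|Q|,|B|)$, and let $\delta\to0$. ∎

The argument also applies to the one-level functional $g^{-2}E_b+\varepsilon$ of Ref. [8], where $\varepsilon\in[-m,m]$ is one of the $|Q|$ crossing levels, labeled by the spectral flow. For fields with $E_b\le e_Q+\eta$, this level equals $\mathrm{sgn}(Q)\,m(1+O(\delta))$. All other fields cost an extra classical energy $\eta/g^2\gg m$. In the same limit, the infimum of that functional is therefore $e_Q/g^2+\mathrm{sgn}(Q)\,m+o(m)$. This agrees with the opposite dependences on $m$ found numerically for the two signs.

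### C. The Model without a Potential

For $\mu=0$ we can go beyond asymptotics. By Eq. (7) we may take $Q>0$. Put

$$
n=|B+Q|,\qquad E_*=\frac{2\pi Q}{g^2}+m(Q+n).
$$

**Theorem 3.** *Let $\mu=0$ and $Q>0$.*

*(i) If $g^2\le\min(\pi/m,\,32\pi m)$, then*

$$
E(Q,-Q)=\Big(\frac{2\pi}{g^2}+m\Big)Q .
$$

*For the remaining statements, assume $(1+n)g^2\le c\min(m,1/m)$, where $c>0$ is a suitable constant.*

*(ii) If $B\le-Q$, then exactly*

$$
E(Q,B)=\frac{2\pi Q}{g^2}+m|B| .
$$

*The infimum is not attained, and $E_4\to0$ along every minimizing sequence.*

*(iii) If $B>-Q$, then*

$$
E_*-Cn^{3/2}g\sqrt m\le E(Q,B)<E_* .
$$

*Along every minimizing sequence, $E_4$ stays bounded away from zero and infinity.*

In case (ii) the charge density tends to zero in $L^2$, so the soliton spreads over the plane. In case (iii) the fermions prevent this. That a fermion can take over the role of the potential was seen numerically in Ref. [6]. Theorem 3 shows that for $|B|\ge|Q|$ this happens for exactly one sign of $Q$.

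*Proof.* Letting $L\to\infty$ in Eq. (9) gives $E(Q,B)\le E_*$ at all couplings.

*Step 1: the sea.* Define $w=P^\perp(\partial P)P$ and $v=P^\perp(\bar\partial P)P$. Then

$$
\partial P=w+v^\dagger,\qquad|\nabla P|^2=4(|w|^2+|v|^2),\qquad \mathrm{tr}\,PF=2i(|w|^2-|v|^2).
\tag{16}
$$

Thus $E_2=2\pi Q+X$, where $X=4\|v\|_2^2$.

We apply $\bar\partial$ to the identity $\partial P=[\partial P,P]+2v^\dagger$ and take the Hermitian part. Since $[\partial P,\bar\partial P]=iF/2$, the result is

$$
\nabla^2P=2iF+4(\partial v+\bar\partial v^\dagger).
$$

The source on the right consists of the two quantities that the classical energy controls. In momentum space,

$$
|\widehat{\nabla P}|\le\frac{2|\hat F|}{|k|}+2|\hat v(k)|+2|\hat v(-k)| .
$$

Using Eq. (8) and $(x+y)^2\le3x^2+\frac32y^2$, we find

$$
\int(1-a)|\widehat{\nabla P}|^2\le\Big(\frac{\|F\|_2}{\sqrt3\,m}+2\sqrt X\Big)^2\le\frac{E_4}{8m^2}+6X .
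$$

Because $\|\nabla P\|_2^2=4\pi Q+2X$, Lemma 2 gives a Bogomolny bound for the Dirac sea:

$$
E_{\rm sea}\ge mQ-\frac m\pi X-\frac{E_4}{32\pi m}.
\tag{17}
$$

It holds for every field and every $m$. Adding $g^{-2}(2\pi Q+X+E_4)$ proves (i).

*Step 2: the levels.* Let $H\psi=\varepsilon\psi$ with $|\varepsilon|<m$ and $\|\psi\|_2=1$. Write $\psi_\pm=\frac12(1\pm\beta)\psi$, $t=\|\nabla\psi\|_2$ and $b=-\langle\psi,V\psi\rangle/2m$. The expectation values of $H^2$ and $\{H,\beta\}$ give

$$
t^2+m^2-\varepsilon^2=2mb,\qquad(m-\varepsilon)\|\psi_+\|_2^2+(m+\varepsilon)\|\psi_-\|_2^2=b .
\tag{18}
$$

In particular, $t^2\le2mb$ and $m-|\varepsilon|\le2b$.

By Eqs. (3) and (16), $V$ commutes with $\beta$. Its pointwise operator norm is $4m|w|$ on the subspace $\beta=1$ and $4m|v|$ on the subspace $\beta=-1$. Equation (16) also gives $|w|\le|v|+|F|^{1/2}$. Hölder's inequality and $\|\psi\|_4^2\le C\|\nabla\psi\|_2\|\psi\|_2$ then yield

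$$
b\le2\int\big(|v||\psi|^2+|F|^{1/2}|\psi_+|^2\big)\le C(mXb)^{1/2}+C(mE_4b)^{1/4}\|\psi_+\|_2 .
$$

For any level we may use $\|\psi_+\|_2\le1$. For a negative level, Eq. (18) gives the stronger bound $\|\psi_+\|_2^2\le b/m$. Solving for $b$, and writing $Y=X+E_4/m^2$, we obtain

$$
e_j^+\ge m-CmX-C(mE_4)^{1/3},\qquad e_j^-\ge m-CmY .
\tag{19}
$$

*Step 3: the total energy.* There is a constant $y_0>0$ such that, if $Y\le y_0$, Eq. (19) excludes zero modes at $m$ and at all larger couplings. Lemma 1 then gives $\nu=-Q$, and Eq. (19) bounds each of the $n$ terms in Eq. (5). If instead $Y>y_0$, we simply use that their sum is nonnegative, and $0\ge nm-nmY/y_0$.

Together with Eq. (17), both cases give

$$
E_F\ge m(Q+n)-C(1+n)mY-C\sigma n\,(mE_4)^{1/3},
$$

where $\sigma=1$ for $B>-Q$ and $\sigma=0$ otherwise. Under the assumption on $g$, the classical energy absorbs the second term:

$$
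E_{\rm tot}\ge E_*+\frac{X+E_4}{2g^2}-C\sigma n\,(mE_4)^{1/3}.
\tag{20}
$$

Every field with $Q\neq0$ has $E_4>0$, so this proves (ii). Minimizing over $E_4$ gives the lower bound in (iii).

*Step 4: strict binding.* For the lump with $L=1$, the matrix $V$ is nonzero and odd under $\sigma_3$. So there is a normalized, smooth, compactly supported spinor $\phi$ with $\langle\phi,V\phi\rangle=-c_1<0$.

For the lump of size $L$, the trial spinor $L^{-1}\phi(x/L)$ gives $\langle H^2\rangle=m^2-c_1/L+O(L^{-2})$. For large $L$ there is therefore a level with $m-|\varepsilon|\ge c_1/(4mL)$. This level is positive, because $X=0$ and Eq. (19) gives $e_j^-\ge m-O(L^{-2})$.

For $B>-Q$ the level is occupied, and

$$
E_{\rm tot}\le E_*-\frac{c_1}{4mL}+O(L^{-2})<E_*
$$

for large $L$. Combined with Eq. (20), this strict inequality keeps $E_4$ away from zero and infinity along minimizing sequences. ∎

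Applying Theorem 3 to $\pm B$ gives a version of Eq. (15) at finite couplings. If $\mu=0$ and $(1+|Q|+|B|)\,g^2\le c\min(m,1/m)$, then

$$
\big|\Delta(Q,B)-2m\,\mathrm{sgn}(QB)\min(|Q|,|B|)\big|\le C(|Q|+|B|)^{3/2}g\sqrt m .
$$

## V. Mechanism of the Topological Charge Asymmetry

The classical energy and the sea energy are even under $P\to P^*$, whereas the induced fermion number is odd. At a prescribed $B$, one soliton must therefore carry $|B+Q|$ excitations and the other $|B-Q|$. The field could avoid this cost by changing $\nu$ or by creating deep levels. Lemmas 3 and 4 show that each excitation removed in this way costs a fixed fraction of $m$ in sea energy.

This also locates the states of Ref. [8]. For $Q>0$, the $Q$ crossing levels come from the lower continuum, so filling one of them gives $B=1-Q$. For $-Q$ they come from the upper continuum, and filling one gives $B=1$. The comparison in Ref. [8] thus changes both charges at once, whereas Eq. (7) changes only $Q$.

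The difference in the deformation comes from the block structure of $V$. The derivative $w$ binds particles, and the derivative $v$ binds holes. A nearly holomorphic Skyrmion has $|v|\ll|w|$, so it attracts particles much more strongly than holes, as Eq. (19) shows. For the anti-Skyrmion the roles are exchanged.

On a large lump, a bound particle gains an energy of order $1/L$, which contracts the soliton. In the one-level functional, the conjugate level lies above $-m$ by the same amount, which expands the anti-Skyrmion. However, this negative level is part of the sea. Equations (9) and (17) give $E_{\rm sea}=m|Q|+O(L^{-2})$ for lumps. Hence the rest of the sea cancels the repulsion at order $1/L$, while the attraction survives.

## VI. Summary and Outlook

We have proved the topological charge asymmetry of the $\mathbb{C}\mathrm{P}^N$ Skyrmion-fermion system at fixed fermion number, with the Dirac sea and without any symmetry assumption. For arbitrary bosonic couplings, the splitting at $B=Q$ is of order $m|Q|$ at strong Yukawa coupling. For heavy Skyrmions it is given by Eq. (15). Without a potential, in the coupling range of Theorem 3 and for $|B|\ge|Q|$, one sign of $Q$ saturates an exact energy formula and spreads, while the other is bound.

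Our statements concern the infimum (6), with a classical bosonic field. We have not proved that this infimum is attained for $\mu>0$ or in Theorem 3(iii). The constant $c$ in Theorem 1 is also not sharp. We expect that it can be replaced by $1$, which would extend Eq. (15) to every fixed $g$. This would require a sharp comparison between the sea energy and the binding energy of structures at the Compton wavelength.

## Appendix A: Proof of Lemma 1

The integer $\nu$ is constant along continuous families of invertible Hamiltonians, including families in which $m$ varies. We may therefore take $m$ as large as we wish. Since $\|V\|_{\rm op}\le Cm\|\nabla P\|_\infty$, we may then deform $P$, through uniformly Lipschitz fields, into a smooth field that equals $P_\infty$ outside a disc.

Next we replace the plane by a large square torus. For $|\varepsilon|\le m/2$, the kernel of $(H_0-\varepsilon)^{-1}$ decays exponentially. Its restriction to the disc on the torus therefore converges in norm to that on the plane. By the Birman–Schwinger principle, this restriction determines the eigenvalues of $H_0+t(H-H_0)$, with multiplicities. So $\nu$ is the same on a sufficiently large torus.

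On the torus, put $D_A=PDP+P^\perp DP^\perp$. This operator anticommutes with $\beta$, and $D-D_A$ is bounded independently of $m$. We follow the piecewise linear path

$$
H_0\to D\to D_A\to D_A+m\beta\to H,
$$

counting zero modes with weight $\frac12$.

On the first two segments the spectrum is symmetric, by conjugation and by $\sigma_3$ respectively, so there is no net flow. On the last segment the operator is invertible, because $|D_A+m\beta|\ge m>\|D-D_A\|$.

On the third segment, $(D_A+t\beta)^2=D_A^2+t^2$. Only the kernel of $D_A$ contributes, and it is split according to $\beta$. The bundles $\mathrm{ran}\,P$ and $\mathrm{ran}\,P^\perp$ have degrees $-Q$ and $Q$. By the Riemann–Roch theorem, the index of $\bar\partial$ on a bundle over the torus equals its degree. Hence

$$
\nu=-\tfrac12\,\mathrm{tr}_{\ker D_A}\beta=-\tfrac12\,[\,Q-(-Q)\,]=-Q .\qquad\blacksquare
$$

## Appendix B: Proof of Lemma 5

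We first show that a field of nearly minimal energy has no large local excursions. Let $\eta\le1$, and fix a center $x_0$ and a small radius $r_0<1$.

Integrating the angular derivative over radii in $[r_0^2,r_0]$, we find a circle around $x_0$ whose image has length at most

$$
\ell=\Big[\frac{4\pi(e_Q+1)}{\log(1/r_0)}\Big]^{1/2}.
$$

Let $\mathbb D$ be the disc bounded by this circle, and let $P_0$ be a point of the image. Let $j_0$ be the largest integer with $2^{j_0+1}\ell\le\delta$. It tends to infinity as $r_0\to0$.

For $1\le j\le j_0$, choose a smooth map $\Phi_j$ of $\mathbb{C}\mathrm{P}^N$ into itself that is the identity within geodesic distance $2^j\ell$ of $P_0$, and equals $P_0$ beyond distance $2^{j+1}\ell$. A cutoff in normal coordinates gives such maps with $|d\Phi_j|\le C$. Replacing $P$ by $\Phi_j\circ P$ in $\mathbb D$ produces a smooth field.

Write $\xi_i=P^\perp\partial_iZ$ and $g_{ij}=\mathrm{Re}\,\xi_i^\dagger\xi_j$. Then

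$$
|F|^2=2\det g+6\,(\mathrm{Im}\,\xi_1^\dagger\xi_2)^2,
$$

which lies between $2\det g$ and $8\det g$. The replacement therefore multiplies the densities of $E_2$ and $E_4$ by at most $C$. It changes the charge by at most $C\int_{\mathbb D}|F|\le Cr_0\sqrt{E_4}$. For small $r_0$ this is less than one, so the new field still belongs to $\mathcal M_Q$.

These two densities can increase only where $P$ lies in the $j$th shell around $P_0$. For some $j$, this region carries at most $(e_Q+1)/j_0$ of $E_2+E_4$. Where $|P-P_0|>\delta$, the densities are removed entirely. The potential changes by at most $C\mu^2r_0^2$. Since the new energy is at least $e_Q$,

$$
\frac12\int_{\mathbb D\cap\{|P-P_0|>\delta\}}|\nabla P|^2\le\eta+\frac{C(e_Q+1)}{j_0}+C\mu^2r_0^2\le\delta^2 .
\tag{B1}
$$

The last inequality holds for $\eta$ and $r_0$ small enough, independently of $P$ and $x_0$.

In $\mathbb D$, write $P-P_0=f_1+f_2$, where $f_1$ is the radial projection of $P-P_0$ onto the matrix ball $|f|\le\delta$. Then $|f_1|\le\delta$, and Eq. (B1) gives $\|\nabla f_2\|_{L^2(\mathbb D)}\le C\delta$. Moreover, $V=-2m\{D,\sigma_3(f_1+f_2)\}$.

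For a spinor $\psi$ supported in $\mathbb D$, we let $D$ act on $\psi$ in the first term and on $f_2$ in the second. This gives

$$
|\langle\psi,V\psi\rangle|\le4m\delta\|\nabla\psi\|_2\|\psi\|_2+Cm\|\nabla f_2\|_{L^2(\mathbb D)}\|\psi\|_4^2\le C\delta\,\langle\psi,(p^2+m^2)\psi\rangle .
$$

Finally, take a partition of unity $\sum_i\chi_i^2=1$, subordinate to discs of radius $r_0^2$, with $\sum_i|\nabla\chi_i|^2\le Cr_0^{-4}$. Since $V$ is a multiplication operator, we may sum the local estimates for $\chi_i\psi$. The result is

$$
\pm V\le C\delta\,(p^2+m^2+r_0^{-4}).
$$

For $m\ge m_0=r_0^{-2}$, Eq. (3) then gives $H^2\ge(1-C\delta)(p^2+m^2)$. ∎
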